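\documentclass[pre,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Amplitude equations of arbitrary order for polycrystals in the phase field crystal model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a hierarchy of local, rotationally covariant amplitude equations describes polycrystals in the two dimensional phase field crystal (PFC) model to any order in the undercooling $\eps$. If the grain orientations span an angle $60^\circ-2\beta$, the equations for $N$ reciprocal lattice shells reproduce the density pointwise, on the time scale $1/\eps$, with error at most $(C\eps/\beta^4)^{\lceil N/2\rceil}$. The constant does not depend on $N$, the system size or the misorientations, and no small divisor condition is needed. The power of $\eps$ is optimal for every $N$. For the renormalization group equations of Athreya, Goldenfeld and Dantzig the worst-case error is exactly of order $\eps/\beta^4$, while the competing operator orderings err at order $\sqrt\eps$. With no restriction on the orientations, the hierarchy still converges exponentially in $N$.
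\end{abstract}

\maketitle

\section{Introduction}

The microstructure of a solidified material is organized on scales far larger than its lattice spacing, yet it is controlled by dislocations and grain boundaries, which exist only because of the lattice. The phase field crystal (PFC) model of Elder \emph{et al.} \cite{EKHG,EG} captures both with a single equation for a conserved density, at the cost of resolving every atom. Amplitude equations reduce this cost by following the envelopes of a few density waves. To be useful for a polycrystal they must be rotationally covariant, and they must remain accurate where differently oriented grains meet.

Athreya, Goldenfeld and Dantzig (AGD) \cite{GAD,AGD} derived covariant amplitude equations for the PFC model by renormalization group (RG) methods. They found that the answer at first order in the undercooling $\eps$ depends on the order in which one renormalizes and differentiates, and they selected one ordering by comparison with a one dimensional multiple scales calculation. Their derivation gives no error estimate. They also observed that, with the selected ordering, it may be difficult to proceed analytically beyond first order.

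The purpose of this article is to reach all orders, with sharp error estimates that hold for polycrystals. We keep the higher harmonics as dynamical fields, which gives a hierarchy of equations indexed by the number $N$ of reciprocal lattice shells. For a single crystal, simple power counting suggests an error $\eps^{\lceil N/2\rceil}$. For a polycrystal this counting breaks down, because harmonics of different grains can combine into a wave on the critical circle, which is not damped. Our main conclusion is that these resonances cost no power of $\eps$: the single crystal rate holds uniformly over all polycrystals whose orientations lie in a fixed interval shorter than $60^\circ$. At the lowest level we determine the exact size of the worst-case error of the AGD equations, and show that the other orderings are less accurate.

We now review the developments on which this work builds. Covariant envelope equations were obtained by Gunaratne \emph{et al.} \cite{GOS} using multiple scales, and by Graham \cite{Graham} using the RG. The interpretation of the AGD ordering was disputed \cite{Comment}, and the RG reduction was subsequently reformulated by Shiwa and Oono \cite{Shiwa,OS}. The slowly varying mean density, whose role in conserved systems was stressed by Matthews and Cox \cite{MC}, was included by Yeon \emph{et al.} \cite{Yeon} and in Ref.~\cite{Shiwa}. Amplitude models with several shells are also in use \cite{SE,DBS}, usually with simplified differential operators, and we claim no novelty for the idea of keeping more shells. All of these derivations are formal.

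The resulting models are generally regarded as limited to small misorientations. In particular, they create a spurious boundary between grains that differ by $60^\circ$ \cite{SK,Huter,SE}. Numerical remedies include local reference frames \cite{BK} and a coupling to the full PFC equation near boundaries \cite{PS}. The estimates below identify $\eps/\beta^4$ as the parameter that controls this failure in the dynamics, where $2\beta$ is the amount by which the spread of orientations falls short of $60^\circ$.

Rigorous error estimates for envelope equations go back to Refs.~\cite{CE,KSM}. They have been extended to the Newell-Whitehead equation \cite{Schneider}, to RG equations \cite{Chiba}, to conservation laws \cite{SZ} and to higher order approximations \cite{SU}. These results concern modulations of finitely many fixed wave vectors. Expansions about two rotated lattices encounter small divisors, and existence theorems for steady quasipatterns accordingly impose Diophantine conditions on the angle \cite{RR,IR}. We know of no published estimate of arbitrary order that is uniform in the misorientations.

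Several of our tools are borrowed. Treating phases as independent variables, and justifying envelope equations with the full dispersion relation in the Wiener algebra, come from nonlinear optics \cite{JMR,CL}. Localized Wiener norms are due to Feichtinger \cite{Fei}. The rigidity of four-wave interactions on a circle is familiar from Fefferman's work \cite{Fef}, and weights that weaken with time are a standard device in proofs of analyticity. The new ingredients are the resonance lemma of Sec.~\ref{RES} and the weight constructed from it.

The article is organized as follows. Section~\ref{PFC} introduces the model and the hierarchy, and Sec.~\ref{RESULT} states the result. We analyze the resonances in Sec.~\ref{RES}, convert the analysis into a power counting rule in Sec.~\ref{POWER}, and derive the error bound in Sec.~\ref{ERROR}. Section~\ref{SHARP} shows that the bound is sharp and compares the operator orderings. Section~\ref{LOCAL} treats polycrystals containing all orientations, and Sec.~\ref{CONC} concludes. Two technical steps are placed in the appendices.

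\section{\label{PFC}The phase field crystal equation and its amplitude hierarchy}

As in Ref.~\cite{AGD}, we omit the noise and measure the density in units of $\delta=\sqrt\eps$. The PFC equation on the plane is then
\begin{equation}\label{pfc}
\partial_t\psi=\nabla^2\left[(1+\nabla^2)^2\psi+\eps(\psi^3-\psi)\right].
\end{equation}
Let $k_1,k_2,k_3$ be unit vectors with zero sum. The six vectors $\pm k_j$, denoted generically by $k$, generate the reciprocal lattice. The \emph{shell number} $\ell(G)$ of a lattice vector $G$ is the least number of these vectors whose sum is $G$, so that the shells are concentric hexagons.

The $N$-shell approximation is $\psi^N=\sum_{\ell(G)\le N}A_Ge^{iG\cdot x}$, where $A_{-G}=A_G^*$ and
\begin{equation}\label{hier}
\partial_tA_G=\nabla_G^2\Big[(1+\nabla_G^2)^2A_G-\eps A_G+\eps\!\!\sum_{G_1+G_2+G_3=G}\!\!A_{G_1}A_{G_2}A_{G_3}\Big],
\qquad \nabla_G=\nabla+iG .
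\end{equation}
Amplitudes with $\ell(G)>N$ are set to zero. For $N=1$, with $A_0$ frozen at a constant $\bar\psi$ and $\mathcal L=\nabla^2+2ik_1\cdot\nabla$, this reads
\begin{equation}\label{agd}
\partial_tA_1=(\mathcal L-1)\Big[\mathcal L^2A_1+\eps(3\bar\psi^2-1)A_1+3\eps A_1\big(|A_1|^2+2|A_2|^2+2|A_3|^2\big)+6\eps\bar\psi A_2^*A_3^*\Big]
\end{equation}
and its permutations, where $A_j=A_{k_j}$. This is the equation that results from the ordering selected by AGD. Leaving $A_0$ free gives the hexagonal form of the equations of Refs.~\cite{Yeon,Shiwa}.

It is convenient to use the slow time $s=\eps t$ and the fields $u_G=A_Ge^{iG\cdot x}$, collected into $U=(u_G)$. They obey
\begin{equation}\label{lift}
\partial_su_G=\nabla^2\left[\eps^{-1}(1+\nabla^2)^2u_G+F_G(U)\right],\qquad
F_G(U)=\sum_{G_1+G_2+G_3=G}u_{G_1}u_{G_2}u_{G_3}-u_G .
\end{equation}
Here $G$ is only a label. Every truncation is therefore rotationally covariant, and it is a conservation law. We write $U^N$ for the solution of the truncated system and $U$ for that of the untruncated one. Summing Eq.~(\ref{lift}) over $G$ shows that $\psi=\sum_Gu_G$ solves Eq.~(\ref{pfc}) exactly, provided the sum converges absolutely, as it will below.

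\section{\label{RESULT}Statement of the result}

A polycrystal consists of countably many grains $g$, rotated by $R_g$ through angles $\theta_g$. We take as initial data
\begin{equation}\label{data}
u_0=\rho(\delta x),\qquad u_k=\sum_ga_{gk}(\delta x)\,e^{iR_gk\cdot x},\qquad u_G=0\quad\text{for }\ell(G)\ge2,
\end{equation}
with $\rho$ real and $a_{g,-k}=a_{gk}^*$. The PFC equation starts from the sum of these fields. We assume that, for every unit square $Q$ in the variable $X=\delta x$,
\begin{equation}\label{K0}
\|\rho\|_{C^7(Q)}+\sum_{g,k}\|a_{gk}\|_{C^7(Q)}\le K_0 .
\end{equation}
This restricts only the number of grains that meet within a correlation length $1/\delta$, and the smoothness of their envelopes. Grains may have any shape, may overlap, and may contain dislocations (zeros of $a_{gk}$) or be separated by liquid.

We say that the polycrystal has \emph{gap} $\beta\in(0,\pi/6]$ if the $\theta_g$ lie in a closed interval of length $\pi/3-2\beta$. Each $\theta_g$ can be shifted by $\pi/3$ by relabeling the waves of that grain. Hence any polycrystal with $J_0$ distinct orientations can be written with gap $\pi/(6J_0)$.

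To measure solutions, fix a smooth $\chi\ge0$ supported in $(-1,1)^2$ whose integer translates sum to one, and put $\chi_m(x)=\chi(\delta x-m)$ for $m\in\mathbb Z^2$. Our Fourier convention is $f(x)=\int\hat f(\xi)e^{i\xi\cdot x}d\xi$. For a positive weight $w_G(\xi)$ and a time interval $I$, let
\begin{equation}\label{norm}
\|U\|_{w,I}=\sup_m\sum_G\int w_G(\xi)\,\sup_{s\in I}\big|\widehat{\chi_mu_G}(\xi,s)\big|\,d\xi ,
\end{equation}
where the transforms are continuous in $s$. We omit $I$ for a single time, and omit $w$ when $w=1$. Since each point lies in at most four windows, $\sum_G|u_G(x)|\le4\|U\|$. Solutions are understood in the integral (Duhamel) sense. Bounded solutions of Eq.~(\ref{pfc}), or of any truncation, are unique by the usual parabolic argument.

\medskip
\noindent\textbf{Theorem.} \emph{Let the data satisfy Eqs.~(\ref{data}) and (\ref{K0}), let $N\ge1$, and suppose that $\|U^N(s)\|\le K$ for $0\le s\le T$. There are constants $C,\kappa>0$, depending only on $K_0$, $K$ and $T$, such that the following hold for $\eps\le1/C$, for all $x$, and for $0\le t\le T/\eps$.}

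\emph{(a) If the polycrystal has gap $\beta$ and $C\eps\le\beta^4$, then}
\begin{equation}\label{main}
|\psi-\psi^N|\le\left(C\eps/\beta^4\right)^{\lceil N/2\rceil}.
\end{equation}
\emph{If $\rho=\bar\psi$ is constant, the statement for $N=1$ also holds with Eq.~(\ref{agd}) in place of Eq.~(\ref{hier}).}

\emph{(b) For arbitrary angles $\theta_g$, if $Ce^{-\kappa N}\le1$, then}
\begin{equation}\label{expo}
|\psi-\psi^N|\le Ce^{-\kappa N}.
\end{equation}

The hypothesis on $U^N$ involves only the amplitude equations. It holds automatically, with $K$ independent of $N$ and of small $\eps$, in two situations. The first is $T\le T_0$, where $T_0>0$ depends only on $K_0$, for all data (Sec.~\ref{ERROR}). The second is any finite $T$, for a fixed smooth polycrystal with finitely many orientations (Appendix~\ref{LONG}).

In Secs.~\ref{RES} and \ref{POWER}, all constants, including those implied by $O(\cdot)$, are absolute.

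\section{\label{RES}Resonances between rotated grains}

Each Fourier component of $U$ has a label $G$ and a true wave vector $\xi$, and both add when components are multiplied. A component forced away from the circle $|\xi|=1$ is smaller than its forcing by a factor $\eps$, but a component forced on the circle is not.

The second possibility is not confined to the first shell. Let $k$ and $k'$ be $60^\circ$ apart, and let $R$ be the rotation by $21.8^\circ$ that takes $2k+k'$ to $k+2k'$. The five waves $Rk,Rk,Rk',-k',-k'$ then add up to the unit vector $k$, while their labels add up to $2k-k'$, in the second shell. This harmonic cannot be eliminated by inverting the linear operator. At higher orders there are more such angles, and one must also allow for near resonances.

We control all of them by a projection. Let $e$ be one of the six unit vectors that bisect adjacent vectors $k$, and put $p_e(G)=2\,G\cdot e/\sqrt3$. This is an integer, additive in $G$, and
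\begin{equation}\label{gauge}
\ell(G)=\max_ep_e(G).
\end{equation}
The value of $p_e(k)$ is $1$, $0$ or $-1$ when $k$ makes an angle $\pi/6$, $\pi/2$ or $5\pi/6$ with $e$. If $\xi$ is obtained by rotating $k$ through less than $\pi/6$, then $p_e(k)$ is therefore the integer nearest to $\xi\cdot e$. We shall show that each factor of $\eps$ can raise $p_e$ by at most two.

Fix $e$, and write $z=\xi\cdot e$ and $h(\xi)=\big||\xi|-1\big|^{1/2}$. Let $\Gamma_1$ and $\Gamma_0$ be the arcs of unit vectors whose angle with $e$ is at most $\pi/3-\beta$ and $2\pi/3-\beta$, respectively. Let $\Gamma_{-1}=\Gamma_{-2}$ be the whole circle. For $-2\le p\le1$ define
\begin{equation}\label{dp}
d_p(\xi)=\min\Big\{\dist(\xi,\Gamma_p)+h(\xi),\ \ \big(p+\tfrac12-z\big)_+,\ \ |\xi|\Big\},
\end{equation}
where the third entry is present only for $p=0$. Put $d_p=\infty$ for $p\ge2$ and $d_p=0$ for $p\le-3$. Then $d_p$ is nondecreasing in $p$, and
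\begin{equation}\label{holder}
d_p(\xi+\zeta)\le d_p(\xi)+|\zeta|+|\zeta|^{1/2}.
\end{equation}

\medskip
\noindent\textbf{Lemma 1.} \emph{There are constants $0<c<1/2$ and $C$ with the following property. Let $p=p_1+p_2+p_3$ and $\xi=\xi_1+\xi_2+\xi_3$, where $d_{p_i}(\xi_i)\le r\le c\beta$ for each $i$. Then $d_{p-2}(\xi)=0$. If also $h(\xi)\le r$, then $d_p(\xi)\le Cr$.}

\medskip
\noindent\emph{Proof.} If $p\le-1$, both claims follow from the definitions. Let $p\ge0$. Since every $p_i\le1$, we have $-2\le p_i\le1$. We call input $i$ an arc, half-plane or origin input, according to which entry attains the minimum in Eq.~(\ref{dp}).

Put $\gamma=1-\cos(\pi/3-\beta)$ and $\gamma_0=\cos(\pi/3+\beta)$. For $0<\beta\le\pi/6$ we have $\gamma\le(1-\beta)/2$ and $0\le\gamma-\gamma_0=1-\cos\beta\le\beta^2/2$. It follows that
\begin{equation}\label{slack}
2\gamma-\tfrac12\le\gamma_0-\beta/5 .
\end{equation}
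On $\Gamma_1$ the maximum of $1-z$ is $\gamma$, and on $\Gamma_0$ the maximum of $-z$ is $\gamma_0$. Thus each input, of whichever type, satisfies
\begin{equation}\label{round}
p_i-z_i\le\gamma+r .
\end{equation}
Summing gives $p-z\le3/2$ when $c$ is small. As $p-2\le1$, the second entry of Eq.~(\ref{dp}) shows that $d_{p-2}(\xi)=0$.

Now assume $h(\xi)\le r$. Three origin inputs are then impossible, and four cases remain.

(i) \emph{Some input is a half-plane input.} It satisfies $p_i-z_i\le-\frac12+r$. The unit vector $\xi'=\xi/|\xi|$ lies within $r$ of $\xi$, so Eqs.~(\ref{slack}) and (\ref{round}) give
\[
p-\xi'\cdot e\le2\gamma-\tfrac12+4r\le\gamma_0 .
\]
Hence $p\le1$ and $\xi'\in\Gamma_p$, and $d_p(\xi)\le2r$.

(ii) \emph{Two inputs nearly cancel.} Suppose that $|\xi_1+\xi_2|\le4r$ and that the third is an arc input. This includes the case of two origin inputs. By Eq.~(\ref{round}), $p_1+p_2\le2\gamma+6r<1$. Since $p_1+p_2$ is an integer, $p\le p_3$. Therefore
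\[
d_p(\xi)\le\dist(\xi,\Gamma_{p_3})+h(\xi)\le6r .
\]

(iii) \emph{All three are arc inputs.} Let $P_i=\xi-\xi_i$. For $\{i,j,l\}=\{1,2,3\}$ we have the identity
\begin{equation}\label{rhombus}
2P_i\cdot P_j=|\xi|^2+|\xi_l|^2-|\xi_i|^2-|\xi_j|^2 .
\end{equation}
Each squared length on the right is within $3r^2$ of one, so $|P_i\cdot P_j|\le6r^2$. Among three lines in the plane, two make an angle of at most $\pi/3$. For such a pair $|P_i||P_j|\le12r^2$. Thus some $|P_i|\le4r$, and we are in case (ii).

(iv) \emph{Inputs 1 and 2 are arc inputs and input 3 is an origin input.} Choose $\eta_i\in\Gamma_{p_i}$ within $r$ of $\xi_i$, for $i=1,2$. Then $|\eta_1+\eta_2|=1+O(r)$. The angle between $\eta_1$ and $\eta_2$ is therefore $2\pi/3+O(r)$, and $\xi$ is within $O(r)$ of their unit bisector $b$. It suffices to show that $\dist(b,\Gamma_p)=O(r)$.

Take $p_1\ge p_2$. If $(p_1,p_2)=(1,-1)$, then $b$ is within an angle $\pi/3+O(r)$ of $\eta_1\in\Gamma_1$, and so within $O(r)$ of $\Gamma_0$. Otherwise $p_1,p_2\in\{0,1\}$, and the signed angles $\alpha_i$ from $e$ to $\eta_i$ obey $|\alpha_i|\le2\pi/3-\beta$. For small $c$ this excludes $|\alpha_1-\alpha_2|=4\pi/3+O(r)$, and leaves $|\alpha_1-\alpha_2|=2\pi/3+O(r)$. In particular $(p_1,p_2)=(1,1)$ is impossible, so $p\le1$. The angle between $b$ and $e$ is
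\[
\tfrac12|\alpha_1+\alpha_2|=\max_i|\alpha_i|-\tfrac12|\alpha_1-\alpha_2|\le\pi/3-\beta+O(r).
\]
Hence $b$ is within $O(r)$ of $\Gamma_1\subset\Gamma_p$. \hfill$\square$

\section{\label{POWER}Power counting for a continuous spectrum}

The spectrum of a polycrystal is continuous, so its components cannot be divided into resonant and non-resonant ones. We replace that division by a weight. Let $\tau$ be a time step with $\eps\le\tau\le1$, to be chosen later, and let
\begin{equation}
\mu(\xi)=1+\tau(1-|\xi|^2)^2/\eps .
\end{equation}
This is the factor by which the linear operator suppresses the response to forcing at $\xi$. We call a weight $w\ge1$ \emph{admissible} if
\begin{gather}
w_G(\xi+\zeta)\le C(1+|\zeta|/\delta)^4\,w_G(\xi),\label{temper}\\
w_{G_1+G_2+G_3}(\xi_1+\xi_2+\xi_3)\le C\mu(\xi_1+\xi_2+\xi_3)\prod_{i=1}^3w_{G_i}(\xi_i),\label{product}
\end{gather}
with a fixed absolute constant $C$. The weights $e^{a\ell(G)}$ with $a\ge0$ are admissible, because $\ell$ is subadditive.

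For a polycrystal with gap $\beta$ we can do much better. Given a parameter $\nu$, put
\begin{equation}\label{weight}
\sigma_p(\xi)=\min\Big\{1,\frac{d_p(\xi)}{c\beta}\Big\}^4,\qquad
W_p(\xi)=1+\sum_{n\ge0}\nu^{-n-1}\sigma_{p-2n}(\xi).
\end{equation}
The sum is finite. Let $R_*$ be the rotation by the midpoint of the interval containing the $\theta_g$. We define $w_G(\xi)$ to be the maximum of $W_{p_e(G)}(R_*^{-1}\xi)$ over the six directions $e$, each $W$ being formed with its own $e$.

\medskip
\noindent\textbf{Lemma 2.} \emph{If $\eps/(\tau\beta^4)\le\nu\le1/2$, this weight is admissible. Moreover $w_0(0)=w_k(R_gk)=1$, and}
\begin{equation}\label{lower}
w_G(\xi)\ge\nu^{-\lfloor\ell(G)/2\rfloor}.
\end{equation}

\noindent\emph{Proof.} The vector $R_*^{-1}R_gk$ is $k$ rotated by at most $\pi/6-\beta$, so it lies on $\Gamma_{p_e(k)}$. Also $d_0(0)=0$. The stated values follow from the monotonicity of $d_p$. If $p\ge2n\ge2$ then $\sigma_{p-2(n-1)}=1$, so $W_p\ge\nu^{-n}$. With Eq.~(\ref{gauge}) this gives Eq.~(\ref{lower}).

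Conditions (\ref{temper}) and (\ref{product}) pass to maxima, and $\mu$ is isotropic, so it suffices to verify them for $W$. We use two consequences of Eq.~(\ref{weight}):
\begin{align}
W_p(\xi)&\ge\nu^{-n}\big[1+\sigma_{p-2n}(\xi)/\nu\big]&&\text{if $n\ge0$ is least with }\sigma_{p-2n}(\xi)<1,\label{Wlow}\\
W_p(\xi)&\le2\nu^{-n}\big[1+\sigma_{p-2n}(\xi)/\nu\big]&&\text{if $n\ge0$ and }\sigma_{p-2n-2}(\xi)=0.\label{Wup}
\end{align}

For Eq.~(\ref{product}), let $n_i$ be the index in Eq.~(\ref{Wlow}) for $(p_i,\xi_i)$, and let $n=n_1+n_2+n_3$. Apply Lemma 1 to the inputs $(p_i-2n_i,\xi_i)$. It gives $\sigma_{p-2n-2}(\xi)=0$ and
\[
\sigma_{p-2n}(\xi)\le C\Big[\sum_i\sigma_{p_i-2n_i}(\xi_i)+h(\xi)^4/\beta^4\Big].
\]
(If $h(\xi)>c\beta$, the last inequality holds simply because $\sigma\le1$.) Now $h^4\le(1-|\xi|^2)^2$, and so $h^4/(\beta^4\nu)\le\mu$. Combining Eq.~(\ref{Wup}) for the output with Eq.~(\ref{Wlow}) for the inputs proves Eq.~(\ref{product}).

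For Eq.~(\ref{temper}), let $n$ be the index in Eq.~(\ref{Wlow}) for $(p,\xi)$. If $|\zeta|\le c\beta$, Lemma 1 applied to $(p-2n,\xi)$, $(0,\zeta)$ and $(0,0)$ gives $\sigma_{p-2n-2}(\xi+\zeta)=0$. Equation~(\ref{holder}) gives
\[
\sigma_{p-2n}(\xi+\zeta)\le C\big[\sigma_{p-2n}(\xi)+|\zeta|^2/\beta^4\big].
\]
Since $1/(\beta^4\nu)\le\delta^{-2}$, the claim follows from Eqs.~(\ref{Wlow}) and (\ref{Wup}). If $|\zeta|>c\beta$, we note that $p-2n\le1$, so that $\sigma_{p-2n-4}$ vanishes identically. Thus $W_p(\xi+\zeta)\le2\nu^{-n-2}$, and $\nu^{-2}\le\beta^8/\delta^4\le C(|\zeta|/\delta)^4$. \hfill$\square$

\section{\label{ERROR}Derivation of the error bound}

Let $S(s)=\exp[s\eps^{-1}\nabla^2(1+\nabla^2)^2]$, and let $(Df)(s)=\int_0^sS(s-s')\nabla^2f(s')\,ds'$. If $\Pi_N$ denotes restriction to $\ell(G)\le N$, the truncated system is
\begin{equation}\label{duhamel}
U^N=S\,U^N(0)+D\,\Pi_NF(U^N).
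\end{equation}
The untruncated system is the case $N=\infty$. In Appendix~\ref{LIN} we show that, for $I=[0,\tau]$ and any positive weight satisfying Eq.~(\ref{temper}),
\begin{equation}\label{linear}
\|Sf\|_{w,I}\le C_1\|f\|_w,\qquad\|Df\|_{w,I}\le C_1\tau\|f\|_{w/\mu,I},
\end{equation}
where $C_1\ge1$ is absolute.

For the cubic term we write
\[
\chi_mfgh=\sum_{m',m''}(\chi_mf)(\chi_{m'}g)(\chi_{m''}h),
\]
where $m'$ and $m''$ each run over the nine windows that meet window $m$. The transform of each term is a convolution. By Eq.~(\ref{product}), the trilinear sum in $F$ therefore has $w/\mu$ norm at most a constant times the product of the $w$ norms of its factors. Consequently
\begin{equation}\label{lip}
\|D\Pi_N[F(U)-F(V)]\|_{w,I}\le C\tau\big(1+\|U\|_{w,I}^2+\|V\|_{w,I}^2\big)\|U-V\|_{w,I}.
\end{equation}

Given $B\ge1$, choose $\tau=\tau(B)$ so that the Lipschitz constant in Eq.~(\ref{lip}) is at most $1/2$ on the ball of radius $2C_1B$. The contraction principle then gives, for every admissible $w$ and every $N\le\infty$,
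\begin{equation}\label{step}
\|U^N(0)\|_w\le B\quad\Longrightarrow\quad\|U^N\|_{w,[0,\tau]}\le2C_1B .
\end{equation}

The data (\ref{data}) have norm at most $CK_0$ for the weight of Lemma 2. Indeed, that weight is at most $C(1+|\xi-R_gk|/\delta)^4$ for the label $k$, while the transform of $\chi_m$ times a $C^7$ envelope decays as $\delta^{-2}(1+|\xi-R_gk|/\delta)^{-7}$. The same applies to $\rho$, and to the weight $e^{\ell(G)}$. In particular, Eq.~(\ref{step}) with $w=1$ verifies the hypothesis of the Theorem up to a time $T_0$ depending only on $K_0$.

To reach a general $T$ we weaken the weight after each step. Take $B=\max(K+2,CK_0)$ and $M=2C_1B$, and decrease $\tau$ so that $J=T/\tau$ is an integer. Put $s_j=j\tau$ and $I_j=[s_j,s_{j+1}]$. For part (a), let $w^{(j)}$ be the weight of Lemma 2 with
\[
\nu=\nu_j=M^j\eps/(\tau\beta^4),
\]
and assume $\nu_J\le1/2$. For part (b), let $w^{(j)}_G=\exp[M^{-j}\ell(G)]$. In both cases
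\begin{equation}\label{relax}
w^{(j+1)}-1\le\big(w^{(j)}-1\big)/M .
\end{equation}
Moreover $w_G^{(j)}\ge1/\eta$ whenever $\ell(G)>N$ and $j\le J$, where $\eta=\nu_J^{\lceil N/2\rceil}$ for part (a) and $\eta=\exp(-M^{-J}N)$ for part (b).

We show by induction that $\|U(s_j)\|_{w^{(j)}}\le B$. This holds for $j=0$. If it holds up to $j$, Eq.~(\ref{step}) continues $U$ across $I_j$ with $\|U\|_{w^{(j)},I_j}\le M$. The shells discarded by the truncation therefore satisfy
\begin{equation}\label{tail}
\|(1-\Pi_N)U\|_{I_j}\le M\eta .
\end{equation}
Since $\|U^N(s_j)\|\le K$, we also have $\|U^N\|_{I_j}\le M$. Let $E=U-U^N$. Subtracting the two versions of Eq.~(\ref{duhamel}), started at $s_j$, and using Eqs.~(\ref{lip}) and (\ref{tail}), we find
\begin{equation}\label{diff}
\|E\|_{I_j}\le C_1\|E(s_j)\|+\tfrac12\|E\|_{I_j}+M\eta .
\end{equation}
As $E(0)=0$, iteration gives $\|E\|_{I_j}\le C_2\eta$, with $C_2=2MJ(2C_1)^J$. Provided that $C_2\eta\le1$, we obtain $\|U(s_{j+1})\|\le K+1$. Equation~(\ref{relax}) now yields
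\[
\|U(s_{j+1})\|_{w^{(j+1)}}\le\|U(s_{j+1})\|+\|U(s_{j+1})\|_{w^{(j)}}/M\le K+2\le B,
\]
which closes the induction.

Thus $|\psi-\psi^N|\le4C_2\eta$ for $s\le T$. This proves Eqs.~(\ref{main}) and (\ref{expo}) with $C=4C_2M^J/\tau$ and $\kappa=M^{-J}$. The smallness conditions in the Theorem imply all those used above.

It remains to treat Eq.~(\ref{agd}), in which $u_0$ is frozen at $\bar\psi$. It suffices to show that the untruncated solution obeys $\|u_0-\bar\psi\|_{I_j}\le C\nu_J$, for then $u_0-\bar\psi$ can be included in the discarded part (\ref{tail}). The weight $\mu$ satisfies Eq.~(\ref{temper}), as noted in Appendix~\ref{LIN}, and $S\bar\psi=\bar\psi$. Applying Eq.~(\ref{linear}) with this weight on successive steps bounds $\|u_0-\bar\psi\|_{\mu,I_j}$ by a constant. The norm with weight $w_0^{(j)}$ is bounded as well.

For $|\xi|\le1/2$ we have $\mu\ge\tau/(2\eps)\ge1/(2\nu_J)$. For $|\xi|>1/2$, choose $e$ within $\pi/6$ of the direction of $-R_*^{-1}\xi$. All three entries of $d_0(R_*^{-1}\xi)$ are then at least $1/2$, so $w_0^{(j)}\ge1/\nu_J$. Hence $\mu+w_0^{(j)}\ge1/(2\nu_J)$ everywhere, which gives the required bound and completes the proof of the Theorem.

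\section{\label{SHARP}Sharpness of the bound and the operator ordering}

We now test the Theorem on simple data with $\rho=0$, for $s\le T_0$.

\subsection{The power of $\eps$}

Start from $u_{\pm k}=e^{\pm ik\cdot x}$ for a single $k$, so that $\psi=\sum_{j\ \rm odd}c_j(s)e^{ijk\cdot x}$. The approximation $\psi^N$ contains only the harmonics $|j|\le N$. The Theorem with $N=|j|-1$ therefore gives $|c_j|\le(C\eps)^{(|j|-1)/2}$ for $|j|\ge3$. With $N=1$ it gives $c_1=a+O(\eps)$, where $\dot a=a-3a^3$ and $a(0)=1$.

For $j=2n+1\ge3$, Eq.~(\ref{pfc}) becomes
\[
\dot c_j=-j^2\Big[\eps^{-1}(j^2-1)^2c_j-c_j+\sum_{j_1+j_2+j_3=j}c_{j_1}c_{j_2}c_{j_3}\Big].
\]
The triples containing a negative index contribute $O(\eps^n)$, and each of the others is $O(\eps^{n-1})$. By induction on $n$, locally uniformly for $s>0$,
\begin{equation}
\lim_{\eps\to0}\eps^{-n}c_{2n+1}=(-1)^nb_na^{2n+1},\qquad b_0=1,\qquad
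b_n=\frac1{[(2n+1)^2-1]^2}\sum_{n_1+n_2+n_3=n-1}b_{n_1}b_{n_2}b_{n_3}>0 .
\end{equation}
For $n=\lceil N/2\rceil$ this harmonic is absent from $\psi^N$. The power of $\eps$ in Eq.~(\ref{main}) thus cannot be improved for any $N$.

\subsection{The approach to $60^\circ$}

Take adjacent vectors $k$ and $k'$, and rotate each toward the other by $\pi/6-\beta$. The resulting vectors $q_1$ and $q_2$ are $2\beta$ apart. Start from $u_k=e^{iq_1\cdot x}$, $u_{k'}=e^{iq_2\cdot x}$ and their conjugates, which have gap $\beta$. The one-shell equations, with $A_0$ free or frozen, give
\[
\psi^1=a(s)\big(e^{iq_1\cdot x}+e^{iq_2\cdot x}\big)+\text{c.c.},\qquad\dot a=a-9a^3 .
\]
This has no component at $q=2q_1-q_2$, for which $|q|^2=1+8\sin^2\beta$. By the Theorem, $\psi=\psi^1+O(\eps/\beta^4)$. The coefficient $c_q$ of $e^{iq\cdot x}$ in $\psi$ therefore obeys
\begin{equation}
\dot c_q=-|q|^2\left[64\,\eps^{-1}\sin^4\!\beta\;c_q+3a^3+O(\eps/\beta^4)\right],\qquad c_q(0)=0 .
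\end{equation}
Since $a\ge1/3$, there are constants $c',c''>0$ such that $|c_q(T_0)|\ge c'\eps/\beta^4$ whenever $\eps/\beta^4\le c''$.

The worst-case error of the AGD equations is thus exactly of order $\eps/\beta^4$ in this range. A polycrystal with gap $\beta$ also has every smaller gap, so the worst-case error stays bounded away from zero when $\eps/\beta^4\ge c''$. It tends to zero if and only if $\beta/\eps^{1/4}\to\infty$.

\subsection{The operator ordering}

Reference~\cite{AGD} contains two alternatives to Eq.~(\ref{agd}). In the proto-RG equation the factor $\mathcal L-1$ is replaced by $-1$ on all terms proportional to $\eps$. In the heuristic (QDRG) equation it is so replaced on the nonlinear terms. Much of the later literature uses a constant mobility, replacing it by $-1$ throughout \cite{SE}.

Consider the strained pattern $u_k=a(s)e^{i(1+\delta)k\cdot x}$ with $a(0)=1$, which is of the form (\ref{data}). With $y=(1+\delta)^2$ and $\lambda=(2+\delta)^2$, the four equations reduce to
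\begin{align*}
\text{Eq.~(\ref{agd}):}\quad&\dot a=-y(\lambda a-a+3a^3),&
\text{proto-RG:}\quad&\dot a=-y\lambda a+a-3a^3,\\
\text{QDRG:}\quad&\dot a=-y(\lambda a-a)-3a^3,&
\text{constant mobility:}\quad&\dot a=-(\lambda a-a+3a^3).
\end{align*}
Their solutions are smooth in $(s,\delta)$ and coincide at $\delta=0$. The initial slopes of the proto-RG, QDRG and constant mobility solutions exceed that of Eq.~(\ref{agd}) by $4\delta$, $6\delta$ and $12\delta$, respectively, up to $O(\delta^2)$. At any sufficiently small fixed $s>0$, each therefore differs from the solution of Eq.~(\ref{agd}) by at least a constant times $\delta$.

That solution is within $O(\eps)$ of the PFC density, by the Theorem. The three alternatives consequently have errors of order $\sqrt\eps$ on this example. Of the four forms, only the one with the full outer operator $\mathcal L-1$ is accurate to order $\eps$.

\section{\label{LOCAL}Polycrystals without texture}

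An infinite polycrystal may contain all orientations, and then it has no gap. However, only nearby grains matter. Fix a point $x_0$ and a radius $R\ge1$. Suppose that those grains whose envelopes do not vanish identically on the disc $|X-\delta x_0|<R$ have gap $\beta$. Then, for every $L$, for $\eps$ small depending on $L$ and $K_0$, and for $t\le T_0/\eps$,
\begin{equation}\label{local}
|\psi-\psi^N|(x_0,t)\le\left(C\eps/\beta^4\right)^{\lceil N/2\rceil}+C_LR^{-L}.
\end{equation}

To prove this, delete all the other grains. The Theorem bounds the error for the reduced polycrystal by the first term. (When $\eps/\beta^4$ is not small, this follows from Eq.~(\ref{step}) after enlarging $C$.)

To estimate the effect of the deletion, insert the factor $(1+|m-\delta x_0|)^{-L}$ after the supremum over $m$ in Eq.~(\ref{norm}), with $w=1$. In this norm the deletion changes the data by $O(R^{-L})$. Equation~(\ref{linear}) remains true with a constant depending on $L$, because the kernel (\ref{kernel}) decays faster than any power of $|m-m'|$. So does Eq.~(\ref{lip}), with the new norm on the differences and the old norm on the quadratic factors. The latter are bounded on $[0,T_0]$ by Eq.~(\ref{step}). Dividing $[0,T_0]$ into steps whose length depends on $L$, we find that the deletion changes both $\psi(x_0,t)$ and $\psi^N(x_0,t)$ by at most $C_LR^{-L}$. This proves Eq.~(\ref{local}).

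For example, suppose that a disc of radius $R$ meets $O(R^2)$ grains, and that each $\theta_g$ is uniformly distributed on $[-\pi/6,\pi/6]$. These grains have gap $\beta$ except with probability $O(R^2\beta)$. Choose $R=\eps^\alpha{}^{\,-2\alpha}=\eps^{-\alpha}$ and $\beta=\eps^{3\alpha}$ for a small $\alpha>0$, and take $L$ large. At any given point, with probability $1-O(\eps^\alpha)$, the error is then $O(\eps^{(1-12\alpha)\lceil N/2\rceil})$. Thus the single crystal rate is almost attained at typical points of an untextured polycrystal.

\section{\label{CONC}Conclusion}

We have shown that the covariant amplitude description of the PFC model can be carried to any order in $\eps$, with an error bound that is uniform in the size of the system and in the misorientations of its grains. For a fixed gap and small $\eps$ the hierarchy converges geometrically, gaining a factor $C\eps/\beta^4$ for every two shells. Nine pairs of waves would not be enough to guarantee second order by this estimate, which first gives an error $O(\eps^2)$ at $N=3$, with eighteen complex amplitudes and the mean density. At the lowest level, the AGD equations are accurate to order $\eps$ at high angle boundaries as well as low angle ones, and they fail only when the spread of orientations comes within order $\eps^{1/4}$ of $60^\circ$. Even then, Eq.~(\ref{expo}) shows that on the time scale $1/\eps$ the spurious boundary is a truncation error, which further shells remove.

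The result has limits. It concerns times of order $1/\eps$ and densities of order $\sqrt\eps$ in the original units, so it does not address late stage coarsening or static boundary energies at finite $\eps$. For general data and $T>T_0$ it assumes a bound on the amplitude solution. The dependence on $\beta$ has been shown to be sharp only for $N=1$. The amplitudes of strongly rotated grains still oscillate in space and must be resolved numerically. Finally, case (iii) of Lemma 1 is special to the plane, and a three dimensional theory will need a different analysis of the resonances.

\appendix

\section{\label{LIN}Linear estimates}

Here we prove Eq.~(\ref{linear}). Write $\langle y\rangle=1+|y|$. Suppose that a Fourier multiplier $\phi$ and a function $\Phi>0$ satisfy
\begin{equation}\label{symbol}
|(\delta\partial)^\alpha\phi|\le C_\alpha\Phi\quad\text{for all }\alpha,\qquad
\Phi(\xi+\zeta)\le C\langle\zeta/\delta\rangle^{14}\Phi(\xi).
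\end{equation}
Let $\tilde\chi$ be smooth, compactly supported and equal to one on the support of $\chi$. The transform of $\chi_m\phi(-i\nabla)(\chi_{m'}f)$ is $\int H(\xi,\zeta)\widehat{\chi_{m'}f}(\zeta)\,d\zeta$, where
\[
H(\xi,\zeta)=\int\widehat{\chi_m}(\xi-\eta)\,\phi(\eta)\,\widehat{\tilde\chi_{m'}}(\eta-\zeta)\,d\eta .
\]
The windows contribute the phase $e^{i(m-m')\cdot\eta/\delta}$, together with $\delta^{-4}$ times Schwartz functions of $(\xi-\eta)/\delta$ and $(\eta-\zeta)/\delta$. Integrating by parts in $\eta$ and using Eq.~(\ref{symbol}), we obtain for every $L$
\begin{equation}\label{kernel}
|H(\xi,\zeta)|\le C_L\,\delta^{-2}\langle m-m'\rangle^{-L}\langle(\xi-\zeta)/\delta\rangle^{-L}\,\Phi(\zeta).
\end{equation}
With $L=7$, Eq.~(\ref{temper}) gives
\begin{equation}\label{schur}
\int w_G(\xi)|H(\xi,\zeta)|\,d\xi\le C\langle m-m'\rangle^{-7}\,w_G(\zeta)\Phi(\zeta),
\end{equation}
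and the right side is summable over $m'$.

The symbol of $S(s)$ is $e^{-s\omega}$, where $\omega=|P|^2/\delta^2$ and $P=\xi(1-|\xi|^2)$. Every derivative of $P$ of positive order is bounded by $C(1+|P|)$. Hence $|(\delta\partial)^\alpha\omega|\le C_\alpha(1+\omega)$, and Taylor's formula gives $1+\omega(\xi+\zeta)\le C\langle\zeta/\delta\rangle^6[1+\omega(\xi)]$. The same argument with $P=1-|\xi|^2$ shows that $\mu$ satisfies Eq.~(\ref{temper}).

For $0\le s\le1$ it follows that $|(\delta\partial)^\alpha e^{-s\omega}|\le C_\alpha(1+s\omega)^{-2}$. Taking $\Phi=1$, for which Eq.~(\ref{kernel}) is uniform in $s$, proves the first estimate in Eq.~(\ref{linear}). It also proves
\begin{equation}\label{plain}
\Big\|\int_0^sS(s-s')f(s')\,ds'\Big\|_I\le C\tau\|f\|_I .
\end{equation}

For $D$ the multiplier is $-|\xi|^2e^{-s\omega}$, and Eq.~(\ref{symbol}) holds with $\Phi_s=(|\xi|^2+\eps)(1+s\omega)^{-2}$. We have
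\[
\int_0^\tau\Phi_s\,ds=\frac{\tau(|\xi|^2+\eps)}{1+\tau\omega}\le\frac{C\tau}{\mu}.
\]
To check the last inequality, expand $(|\xi|^2+\eps)\mu=|\xi|^2+\eps+\tau\omega+\tau(1-|\xi|^2)^2$. Each term is at most $C(1+\tau\omega)$. This is clear for $|\xi|\le2$, and for $|\xi|>2$ it follows from $\eps\le\tau$. We now bound $|\widehat{\chi_{m'}f}|$ by its supremum over $I$, integrate Eq.~(\ref{kernel}) in time, and proceed as in Eq.~(\ref{schur}). This proves the second estimate in Eq.~(\ref{linear}).

\section{\label{LONG}Arbitrary slow times}

Consider a polycrystal with finitely many angles $\theta_g$, which we take to be distinct and to lie in an interval shorter than $\pi/3$. Let $\rho$ and $a_{gk}$ be independent of $\eps$ and bounded together with all their derivatives. We show that $U^N$ is bounded on any $[0,T]$, uniformly in $N$, once $\eps$ is small.

Evolve the envelopes by the limiting equations
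\begin{align}
\partial_s\rho&=\nabla_X^2\rho,\nonumber\\
\partial_sa_{gk}&=4(R_gk\cdot\nabla_X)^2a_{gk}+\Big(1-3\rho^2+3|a_{gk}|^2-3\sum_{g',k'}|a_{g'k'}|^2\Big)a_{gk}-6\rho\,a_{gk_+}a_{gk_-},\label{limit}
\end{align}
where $k_\pm$ are the two neighbors of $k$. Then $|\rho|\le K_0$. On the boundary of the convex set $\{|a_{gk}|\le a_*\text{ for all }g,k\}$, the outward component of the reaction term is at most $a_*-3a_*^3+6K_0a_*^2$. This is negative for $a_*=1+2K_0$, so the set is invariant by the maximum principle. The solution is therefore global. Its derivatives obey linear equations with bounded coefficients, and so, by induction on their order, they are bounded on $[0,T]$.

Let $V(s)$ be formed from these envelopes as in Eq.~(\ref{data}). Then $F(V)$ is a finite sum of terms $f(\delta x,s)e^{iq\cdot x}$, where $q$ is a sum of three vectors, each equal to zero or to some $R_gk$. If $|q|=1$, Eq.~(\ref{rhombus}) and elementary geometry leave two possibilities: two of the three vectors cancel, or one is zero and the other two are $120^\circ$ apart. In either case, a nonzero pair so related belongs to a single grain, and its labels are related in the same way. The terms with $|q|=1$ are therefore exactly those retained in Eq.~(\ref{limit}).

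It follows that $V$ satisfies the $N$-shell equations up to a residual $\delta f_1+\nabla^2f_2$. Here $f_1$ and $f_2$ are finite sums of modulated waves with uniformly smooth envelopes, and $f_2$ involves only finitely many fixed wave vectors $q$ with $|q|\ne1$. For these, $1/\mu(\xi)\le C\eps\langle(\xi-q)/\delta\rangle^2$, with $C$ depending on $q$ and $\tau$. By Eqs.~(\ref{linear}) and (\ref{plain}), the residual contributes $O(\delta)$ on each time step.

Take $B=1+\|V\|_{[0,T]}$, using an upper bound independent of $\eps$. Then $E=U^N-V$ satisfies Eq.~(\ref{diff}) with $M\eta$ replaced by $C\delta$, as long as $\|E(s_j)\|\le1$. Induction on $j$ gives $\|E\|_{I_j}=O(\delta)$ on all of $[0,T]$, uniformly in $N$. The hypothesis of the Theorem therefore holds with $K=B$. The same argument applies to Eq.~(\ref{agd}) when $\rho$ is constant.

\end{document}
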